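\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\zm{z_{max}}
\def\Z{{\cal Z}}

\begin{document}

\title{\bf Inclusion statistics on graphs and particle condensation in 1 dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Free particles obeying inclusion statistics are known to condense in dimension $d>1$, but not in $d=1$, however strong the inclusion. We show that this limit comes from arranging the one-body levels along a line. Applying the same counting rule to levels linked according to an arbitrary connected periodic graph, we prove that particles condense in $d=2$ if and only if the graph is infinite, and in $d=1$ if and only if it grows faster than linearly. An arbitrarily dilute set of additional links thus makes any integer inclusion statistics condense in 1 dimension. The results hold at fixed particle number. They follow from a correlation inequality that also gives explicit lower bounds on the critical temperature. For the original statistics with $g=-1$ we also find the shape of the condensate: in a volume $V$ it spreads over $\sim V^{1/(d+1)}$ levels, with a squared Airy profile in $d=2$.
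\end{abstract}

\section{Introduction}

Whether an ideal gas condenses depends on both its statistics and its density of states. For free bosons the outcome is classical: the excited levels saturate only in dimension $d>2$.

Ouvry and Polychronakos found that statistics alone can lower this bound \cite{OP1}. Continuing Haldane's exclusion statistics \cite{Hal,Wu} to negative values of its parameter $g$, they obtained inclusion statistics. Its occupation number diverges at the maximal fugacity as an inverse square root rather than a pole, so that saturation occurs for $d>1$. They later gave a microscopic definition for integer $g$, in which particles in $|g|+1$ consecutive levels acquire an enhanced multiplicity \cite{OP2}. The threshold is the same for all $g<0$, and $d=1$ is always missed by a logarithm. It remains so in the recent accounts \cite{OP3,Ard}. The review \cite{OP3} also reports preliminary numerical evidence that the condensate forms a hump over the low-lying levels, and leaves its description open.

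Condensation on a line can be obtained by other means. One can single out a level, with an attractive boundary \cite{Rob} or by exempting it from a bound on occupancy \cite{DX}. One can also force saturation by postulating single-level weights with a suitable tail, as in the zero-range process \cite{EH}.

In this note we keep the counting rule of \cite{OP2} and change only which levels are regarded as neighbors. Each level is linked to a bounded number of levels of nearly the same energy, following the pattern of a periodic graph $\Lambda$. Bosons correspond to a single point and $g$-inclusion to a chain. We will show that condensation is governed by the number $|B_R|$ of vertices in a ball of radius $R$ of $\Lambda$:
\be\label{main}
\begin{array}{lcl}
\Lambda\ \text{finite} &\Rightarrow& \text{condensation if and only if } d>2\\[1mm]
|B_R|\asymp R &\Rightarrow& \text{condensation if and only if } d>1\\[1mm]
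|B_R|\ge cR^D &\Rightarrow& \text{condensation for all } d>2/(D+1)
\end{array}
\ee
Here $\asymp$ means equality up to bounded factors, and $c,C$ will denote positive constants. Every periodic graph not covered by the first two lines satisfies the third with $D=2$. So (\ref{main}) decides the question for every periodic graph in every integer dimension, and lowers the smallest such dimension from 2 to 1.

The singularity behind (\ref{main}) is known in another setting, as that of the hard-core lattice gas at negative fugacity \cite{She,SS}. Its exponent is known for solvable graphs such as trees and the triangular lattice \cite{Run,Dhar}, and is predicted for other lattices by Yang-Lee universality \cite{LF,Todo}. The bound that we prove for all periodic graphs, and the correlation inequality that gives it, appear to be new. An exponent bound of the same form was obtained for lattice animals by Madras, by a different method \cite{Mad}. For the ``only if'' part of the second line we adapt an argument of Harvey, Srivastava and Vondr\'ak \cite{HSV}.

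In the sequel we define the statistics, bound the occupation number, and prove condensation in the canonical ensemble. We then estimate the critical temperature and derive the hump for $g=-1$.

\section{Inclusion thermodynamics on a graph}

Consider a finite graph $F$ whose vertices $v$ are one-body levels of energy $\epsilon_v$, and put $x_v=ze^{-\beta\epsilon_v}$ with $z=e^{\beta\mu}$. An $N$-body state is a list of $N$ levels, repetitions allowed. Two lists are identified if they are related by exchanges of consecutive entries that are {\it not} linked in $F$. Without links this is Bose counting, and links can only increase the multiplicity of a set of occupation numbers $N_v$.

These states are the heaps of Cartier, Foata and Viennot \cite{CF,Vie}, from whose theory we use two identities. The first gives the grand partition function $\Z_F=\sum_{\rm states}\prod_v x_v^{N_v}$ as
\be\label{CF}
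{1\over\Z_F}=\sum_{I}\prod_{v\in I}(-x_v)
\ee
where $I$ runs over the sets of mutually unlinked levels. If level $k$ is linked to $k\pm1,\dots,k\pm|g|$, the right-hand side describes $(1+|g|)$-exclusion at fugacity $-z$, and (\ref{CF}) is exactly the definition of $g$-inclusion in \cite{OP2}.

Call a state a pyramid with base $v$ if all its lists start with $v$, and write $\partial_v=x_v\partial/\partial x_v$. The second identity gives the mean occupation number as
\be\label{pyr}
n_v=\partial_v\ln\Z_F=\sum_{\text{pyramids with base }v}\ \prod_u x_u^{N_u}
\ee
Hence $\ln\Z_F$ is a series with nonnegative coefficients, each term involving a connected set of levels. Deleting a level amounts to setting its $x_v$ to zero. So $\ln(\Z_F/\Z_{F'})$ also has nonnegative coefficients for any subgraph $F'$ (subgraphs are always induced).

Let $\bar v$ consist of $v$ and its neighbors. From (\ref{CF}), $1/\Z_F=1/\Z_{F-v}-x_v/\Z_{F-\bar v}$, so
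\be\label{nr}
n_v=x_v{\Z_F\over\Z_{F-\bar v}}~,~~~~1+n_v={\Z_F\over\Z_{F-v}}~,~~~~
r_v:={n_v\over1+n_v}=x_v{\Z_{F-v}\over\Z_{F-\bar v}}
\ee
In particular, if $u$ and $v$ are linked then $\Z_{F-\bar u}\le\Z_{F-v}$, and
\be\label{har}
n_u\ge x_u(1+n_v)
\ee
For degenerate levels, $x_v=z$, the series $\Z_F$ converges up to a pole $z=z_F$, at which $\sum_v n_v$ diverges. Cutting a list in two shows that the number $G_N$ of $N$-body states obeys $G_{N+N'}\le G_NG_{N'}$, which implies
\be\label{fek}
G_N\ge z_F^{-N}
\ee

Now let $\Lambda$ be a {\it periodic} graph: it is connected, has finite degrees, and its vertices fall into finitely many classes under its symmetries. For $x_v=z$, the occupation numbers of its finite subgraphs increase to
\be\nonumber
n_v(z)=\sum_{j\ge1}p_j(v)z^j
\ee
where $p_j(v)$ counts the $j$-particle pyramids on $\Lambda$ with base $v$. The radius of convergence of these series is
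\be\nonumber
\zm=\inf_{F\subset\Lambda}z_F
\ee
which is positive because the degrees are bounded \cite{She,SS}. Indeed, on each $F$ we have $r_v<1$ for $z<\zm$, and $r_v/z$ increases with $z$ by (\ref{nr}). Thus $r_v\le z/\zm$ uniformly in $F$, and the series converge below $\zm$. They cannot all converge at any $z_F$, and by (\ref{har}) they converge or diverge together.

Since there are finitely many classes, (\ref{har}) also shows that all the $n_v(z)$ are equal up to bounded factors for $\zm/2\le z<\zm$. We denote by $n(z)=\sum_jp_jz^j$ their average, with fixed proportions for the classes. The single-level grand partition function $y$ is then given by $\ln y(z)=\sum_jp_jz^j/j$.

\section{Occupation number near the maximal fugacity}

For a general graph there is no equation for $y$ like the one available for $g$-statistics. We use instead the covariances $C_{uw}=\partial_u\partial_w\ln\Z_F$ of the occupation numbers.

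Single out a level $v$ of a finite graph $F$. By (\ref{nr}),
\be\nonumber
\ln\Z_F=\ln\Z_{F-v}-\ln(1-e^\theta)~,~~~~\theta=\ln x_v+\ln{\Z_{F-v}\over\Z_{F-\bar v}}
\ee
Denoting quantities at $x_v=0$ by a tilde and differentiating, we get
\be\label{der}
\begin{split}
n_u&=\tilde n_u+n_v\,\partial_u\theta\\
C_{uw}&=\tilde C_{uw}+n_v\,\partial_u\partial_w\theta+n_v(1+n_v)\,\partial_u\theta\,\partial_w\theta
\end{split}
\ee
Since $\partial_v\theta=1$, the case $w=v$ reads
\be\label{cov}
C_{uv}=n_v(1+n_v)\,\partial_u\theta=(1+n_v)(n_u-\tilde n_u)
\ee
and $C_{vv}=n_v(1+n_v)$. The first two terms of $C_{uw}$ in (\ref{der}) are series with nonnegative coefficients. Dropping them gives the correlation inequality
\be\label{ineq}
C_{uw}\ge{C_{uv}\,C_{vw}\over C_{vv}}
\ee
It is an equality when deleting $v$ separates $u$ from $w$, since the dropped terms then vanish.

If $v$ and $w$ are linked, $\Z_{F-\bar w}$ does not depend on $x_v$, and (\ref{nr}) gives $C_{vw}=n_vn_w$. Iterating (\ref{ineq}) along a path $u,v_1,\dots,v_\ell=w$ therefore yields
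\be\nonumber
C_{uw}\ge n_u(1+n_w)\,r_{v_1}\cdots r_{v_\ell}
\ee
For $x_v=z<\zm$ this passes to $\Lambda$ by monotone convergence. Let a dot denote $z\,d/dz$, so that $\dot n_u=\sum_wC_{uw}$. Let $n_-$ and $r_-$ be the smallest values of $n_v$ and $r_v$, and $|u-w|$ the distance in $\Lambda$. Using shortest paths, we obtain
\be\label{diff}
\dot n_u\ge n_u(1+n_-)\sum_{w\in\Lambda}r_-^{\,|u-w|}
\ee

Suppose that $|B_R|\ge cR^D$. Each term of the sum with $|u-w|\le n_-$ exceeds $1/e$, and all the $n_v$ are comparable near $\zm$, so there $\dot n_u\ge c\,n_u^{D+2}$. Integrating the derivative of $n_u^{-D-1}$ from $z$ to $\zm$, we find for small $\delta=\ln(\zm/z)$
\be\label{upper}
n\le C\,\delta^{-1/(D+1)}
\ee
If the growth is exponential, $|B_R|\ge c\gamma^R$ with $\gamma>1$, the sum in (\ref{diff}) can be finite only if $r_-\le1/\gamma$. In that case $n$ stays {\it bounded} up to $\zm$.

We next show that (\ref{upper}) is sharp in the first two cases of (\ref{main}). For finite $\Lambda$, $\sum_vn_v=\dot\Z_\Lambda/\Z_\Lambda$ has a simple pole, so $n\asymp\delta^{-1}$. For linear growth we need an upper bound on correlations. As in \cite{HSV}, we measure the influence of a distant level in units of a local sensitivity, here $\dot r_u$.

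Take $F$ finite and $x_v=z<z_F$, and let the tilde now stand for $x_w=0$. We claim that
\be\label{decay}
r_u-\tilde r_u\le\kappa_\ell\,\dot r_u~~~\text{if}~|u-w|\ge\ell~,~~~~\kappa_\ell={2\over(\ell+1)^2}
\ee
Let $v_1,v_2,\dots$ be the neighbors of $u$, and $r_i$ the value of $r_{v_i}$ in the graph $F-\{u,v_1,\dots,v_{i-1}\}$. Deleting the neighbors one at a time in (\ref{nr}) gives
\be\nonumber
r_u=z\prod_i{1\over1-r_i}~,~~~~\dot r_u=r_u(1+\sigma)~,~~~~\sigma=\sum_i{\dot r_i\over1-r_i}
\ee
Thus $r_u\le\dot r_u$, which proves (\ref{decay}) for $\ell=0$. Assume it for $\ell$ and all $F$, and let $|u-w|\ge\ell+1$. It then applies to each $r_i$ (trivially if $w$ has been deleted), so
\be\nonumber
{\tilde r_u\over r_u}=\prod_i\Big(1+{r_i-\tilde r_i\over1-r_i}\Big)^{-1}\ge e^{-\kappa_\ell\sigma}
\ee
Using $1-e^{-x}\le x/(1+x/2)$ and then the Cauchy-Schwarz inequality,
\be\nonumber
{r_u-\tilde r_u\over\dot r_u}\le{\kappa_\ell\,\sigma\over(1+\kappa_\ell\sigma/2)(\sigma+1)}\le{\kappa_\ell\over(1+\sqrt{\kappa_\ell/2}\,)^2}=\kappa_{\ell+1}
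\ee
which completes the induction.

Since $n_u-\tilde n_u\le(1+n_u)^2(r_u-\tilde r_u)$ and $\dot n_u=(1+n_u)^2\dot r_u$, (\ref{decay}) implies $n_u-\tilde n_u\le\kappa_\ell\dot n_u$. If $n_+$ is the largest occupation number in $F$, (\ref{cov}) then gives
\be\nonumber
C_{uw}\le(1+n_+)\min\big(n_u,\ \kappa_{|u-w|}\,\dot n_u\big)
\ee
Let $F\subset\Lambda$ with $|B_R|\le A(R+1)$. The $j$-th closest vertex $w$ to $u$ has $|u-w|+1\ge j/A$. Summing over $w$ by means of $\sum_{j\ge1}\min(a,b/j^2)\le2\sqrt{ab}$, we get
\be\nonumber
\dot n_u\le2A(1+n_+)\sqrt{2n_u\dot n_u}~~~\Rightarrow~~~\dot n_u\le8A^2(1+n_+)^3
\ee
So $(1+n_+)^{-2}$ decreases with $\ln z$ at a rate at most $16A^2$. It vanishes at $z_F$, hence it is at most $16A^2\ln(z_F/z)$. Letting $F$ exhaust $\Lambda$ gives $1+\max_vn_v\ge1/(4A\sqrt\delta)$. Together with (\ref{upper}),
\be\label{linear}
n\asymp\delta^{-1/2}~~~~\text{if}~~|B_R|\asymp R
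\ee
The square root found in \cite{OP1} is thus common to all periodic graphs of linear growth.

Finally, no periodic graph has growth strictly between linear and quadratic. By the theorems of Gromov and Trofimov \cite{Gro,Tro} (see also \cite{TT}), a connected vertex-transitive graph of finite degree either has $|B_R|\asymp R^D$ for an integer $D$, or has $|B_R|/R^D\to\infty$ for every $D$. The periodic case reduces to this one by keeping a single class of vertices and joining those within a large fixed distance.

\section{Particle condensation at fixed density}\label{cond}

Consider free particles of mass $m$ in a $d$-dimensional box of fixed shape and volume $V$. The levels $0\le\epsilon_1\le\epsilon_2\le\dots$ scale as $V^{-2/d}$ and obey Weyl's law
\be\label{weyl}
\beta\epsilon_k\simeq(k/M)^{2/d}~~(k\to\infty)~,~~~~M={V\over\lambda^d\,\Gamma(d/2+1)}
\ee
where $\lambda=h/\sqrt{2\pi mk_BT}$. Nothing else about the spectrum is used, so $d$ can be any positive number. We denote the density of states per volume by $\nu(\epsilon)\propto\epsilon^{d/2-1}$.

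We say that the levels are linked according to $\Lambda$ if the following conditions hold.
\begin{itemize}
\item[(i)] Each connected component of the graph of links is a subgraph of $\Lambda$, or of a graph covered by $\Lambda$ (as a circle is covered by a line).
\item[(ii)] In any bounded energy interval, the largest energy difference between a level and its neighbors tends to zero as $V\to\infty$.
\item[(iii)] In any such interval and for any $R$, all but $o(V)$ levels have the same ball of radius $R$ as the corresponding vertex of $\Lambda$, and the classes occur asymptotically in the proportions defining $n(z)$.
\end{itemize}
The lineal counting of \cite{OP2} is one example. The square lattice is obtained by linking level $k$ to $k\pm1$ and $k\pm L$, with $L\to\infty$ and $L/V\to0$. The tree of degree $\Delta$ is obtained by cutting the spectrum into blocks of $o(V)$ levels, each carrying a $\Delta$-regular graph whose shortest cycle has diverging length.

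We first take the thermodynamic limit at fixed $z<\zm$. To keep track of the energy distribution, replace $\beta\epsilon$ by $\beta\epsilon+t\phi(\epsilon)$, where $\phi$ is bounded, continuous and zero near $\epsilon=0$. We take $|t|$ small enough that this is at least $\beta\epsilon/2$.

The number of $j$-particle pyramids with a given base is at most $\bar p_j=\max_vp_j(v)$. To see this, recall that a pyramid is uniquely described by a sequence of layers \cite{CF,Vie}. The first layer is the base, each layer is a set of unlinked levels, and each of its elements is equal or linked to an element of the previous layer. Lift the layers to $\Lambda$ in turn, placing each element on or next to the lift of a chosen predecessor. This produces a pyramid on $\Lambda$ from which the original is recovered by projection.

By (\ref{pyr}), $j$ times the coefficient of $z^j$ in $\ln\Z$ is the total Boltzmann weight of the $j$-particle pyramids. Those with base $k$ contribute at most $\bar p_je^{-\beta\epsilon_k/2}$, and $\sum_ke^{-\beta\epsilon_k/2}=O(V)$. For fixed $j$, conditions (ii) and (iii) allow us to count the pyramids on $\Lambda$ and give all their particles the energy of the base. Dominated convergence yields
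\be\nonumber
{1\over V}\ln\Z\to P_t(z)=\int_0^\infty\ln y\big(ze^{-\beta\epsilon-t\phi(\epsilon)}\big)\,\nu(\epsilon)\,d\epsilon
\ee
The same bounds show that, at $t=0$, the variance of $N$ is $O(V)$ and
\be\nonumber
{\langle N\rangle\over V}\to\rho(z)=\int_0^\infty n(ze^{-\beta\epsilon})\,\nu(\epsilon)\,d\epsilon
\ee
Deleting a fixed number of levels preserves (i)--(iii), and hence these statements.

We now fix $N$, with $N/V\to\rho>0$, and consider the canonical partition function $Z_N$. Put $\rho_c=\rho(\zm)\le\infty$ and define $z_*$ by $\rho(z_*)=\min(\rho,\rho_c)$. Choose $z<z_*$, $\eta>0$ and a ball $B$ of $\Lambda$. For large $V$ there is a copy of $B$ among the levels below $\eta$. Let $\Z'(z)$ describe the system with this copy deleted. By Chebyshev's inequality, some particle number $N'=V\rho(z)+o(V)<N$ has probability at least $1/V$ in that system.

We put the remaining $N-N'$ particles in $B$ by concatenating lists. Different pairs of states give different states, since erasing the entries inside or outside $B$ recovers each of the two. With (\ref{fek}) this gives
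\be\nonumber
Z_N\ge V^{-1}z^{-N'}\Z'(z)\,\big(z_Be^{\beta\eta}\big)^{-(N-N')}
\ee
so that
\be\nonumber
\liminf{1\over V}\ln Z_N\ge P_0(z)-\rho\ln z-\big(\rho-\rho(z)\big)\Big(\ln{z_B\over z}+\beta\eta\Big)
\ee
Let $B$ exhaust $\Lambda$, $\eta\to0$ and $z\to z_*$. The last term disappears, because either $\rho(z_*)=\rho$ or $z_*=\zm$. Also, $P_0(z_*)$ is finite since $\ln y\le n$.

Now let $X=\sum_k\phi(\epsilon_k)N_k$. The canonical average $\langle e^{-tX}\rangle$ is the ratio of the perturbed $Z_N$ to the unperturbed one. The numerator is at most $z^{-N}$ times the perturbed $\Z(z)$. Letting $z\to z_*$ again,
\be\nonumber
\limsup{1\over V}\ln\langle e^{-tX}\rangle\le P_t(z_*)-P_0(z_*)=-t\int_0^\infty\phi(\epsilon)\,n(z_*e^{-\beta\epsilon})\,\nu(\epsilon)\,d\epsilon+O(t^2)
\ee
The expansion is valid because the argument of $y$ stays away from $\zm$ on the support of $\phi$. Markov's inequality, applied for both signs of $t$, shows that $X/V$ converges to the last integral, with fixed deviations having probability exponentially small in $V$.

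Approximating a step function from above and below by $\phi$, we find the density of particles above any energy $\eta>0$. The others lie below $\eta$, so, in probability and in mean,
\be\label{excess}
\lim_{\eta\to0}\ \lim_{V\to\infty}{1\over V}\sum_{\epsilon_k<\eta}N_k=\max(\rho-\rho_c,0)
\ee
By condensation we mean that this quantity is positive: a finite fraction of the particles occupies a vanishing energy window. It occurs at large density exactly when $\rho_c$ is finite. Explicitly, $\rho_c=\lambda^{-d}\zeta_\Lambda(d/2)$ with
\be\label{zeta}
\zeta_\Lambda(s)={1\over\Gamma(s)}\int_0^\infty\delta^{s-1}\,n(\zm e^{-\delta})\,d\delta=\sum_{j\ge1}{p_j\,\zm^{\,j}\over j^s}
\ee
The integral can diverge only at $\delta=0$. Inserting $n\asymp\delta^{-1}$, (\ref{linear}) and (\ref{upper}) proves the three lines of (\ref{main}).

As an application, start from $g$-inclusion with any integer $g<0$. Fix an integer $Q$, and add a link between $k$ and $k+L$ whenever $k$ is a multiple of $Q$, where $L$ is itself a multiple of $Q$ and $1\ll L\ll V$. The corresponding $\Lambda$ is a stack of chains joined at every $Q$-th site, and has quadratic growth. So the gas condenses in $d=1$ however small the density $1/Q$ of added links.

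\section{Critical temperature for particle condensation}

When $\zeta_\Lambda(d/2)$ is finite, the condition $\rho=\rho_c$ gives
\be\nonumber
T_c={h^2\over2\pi mk_B}\bigg({\rho\over\zeta_\Lambda(d/2)}\bigg)^{2/d}
\ee
and by (\ref{excess}) the condensed fraction below $T_c$ is $1-(T/T_c)^{d/2}$.

For most graphs neither $\zm$ nor the $p_j$ are known, but $T_c$ can be bounded without them. Let all vertices of $\Lambda$ be equivalent, and let $S(r)=\sum_wr^{|u-w|}$ be its growth series. Then (\ref{diff}) reads $\dot r\ge rS(r)$, that is,
\be\nonumber
\delta\le\int_r^1{dq\over q\,S(q)}
\ee
with $1/S=0$ where the series diverges. Rewriting (\ref{zeta}) as $\int\delta^s\,dn/\Gamma(s+1)$, we obtain
\be\label{bound}
\zeta_\Lambda(s)\le{1\over\Gamma(s+1)}\int_0^1{dr\over(1-r)^2}\bigg[\int_r^1{dq\over q\,S(q)}\bigg]^s
\ee
For $s=1$ the right-hand side reduces to $\int_0^1dq/[(1-q)S(q)]$.

On the tree of degree $\Delta$ every step leading to (\ref{diff}) is an equality, and $S(r)=(1+r)/(1-(\Delta-1)r)$. Integrating $\dot r=rS(r)$ gives
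\be\nonumber
z={r\over(1+r)^\Delta}={n(1+n)^{\Delta-1}\over(1+2n)^\Delta}
\ee
which is the Bethe lattice solution \cite{Run} at negative fugacity. The maximal fugacity is reached at $r=1/(\Delta-1)$, where $S$ diverges, so (\ref{bound}) is an equality as well. For $\Delta=2$ we recover the $g=-1$ occupation number of \cite{OP1}, and $\zeta_\Lambda(1)=\ln2$. With one more link per level, $\Delta=3$, we find $n(\zm)=1$ and $\zeta_\Lambda(1)={1\over2}\ln{27\over16}$. The Cauchy-Schwarz inequality for the series (\ref{zeta}) gives $\zeta_\Lambda(1/2)^2\le n(\zm)\,\zeta_\Lambda(1)$, so
\be\nonumber
T_c>3.8\,{h^2\rho^2\over2\pi mk_B}~~~~~(d=1,\ \text{trivalent tree})
\ee

For the square lattice, $S(r)=(1+r)^2/(1-r)^2$. In terms of $\tau=1/(1+2n)$,
\be\nonumber
\delta\le\ln{1+\tau\over1-\tau}-2\tau\le{2\tau^3\over3(1-\tau^2)}
\ee
Since $|dn|=d\tau/(2\tau^2)$, it follows that
\be\nonumber
\zeta_\Lambda(1/2)\le{2\over\sqrt{6\pi}}\int_0^1{d\tau\over\sqrt{\tau(1-\tau^2)}}={\Gamma(1/4)\over\sqrt6\,\Gamma(3/4)}<1.21
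\ee
and
\be\nonumber
T_c>0.68\,{h^2\rho^2\over2\pi mk_B}~~~~~(d=1,\ \text{square lattice})
\ee
This should be compared with $g=-2$ inclusion, which also has four links per level and hence the same second virial coefficient, but has $T_c=0$ in $d=1$. In $d=2$ the square lattice has $\zeta_\Lambda(1)\le1-\ln2$, against $\ln(3/2)$ for $g=-2$ \cite{OP1}, so its critical temperature is higher by more than $30\%$.

\section{Shape of the condensate for $g=-1$ inclusion}

Equation (\ref{excess}) does not say how the condensate is shared among the low levels. We now determine this for the original $g=-1$ statistics, where $k$ is linked to $k\pm1$, for $d>1$ and $\rho>\rho_c$.

Put $b_k=e^{-\beta\epsilon_k/2}$ and $b_0=0$. Let $J$ be the symmetric matrix on the sites $0,1,2,\dots$ whose only nonzero entries are $J_{k-1,k}=J_{k,k-1}=b_k$. Then (\ref{CF}) reads $1/\Z=\det(1-\sqrt z\,J)$, a symmetrized form of the determinant in \cite{OP2}. The nonzero eigenvalues of $J$ are simple and come in pairs $\pm a_j$, with $a_1>a_2>\dots>0$. So $\Z=\prod_j(1-za_j^2)^{-1}$, and $Z_N$ is the partition function of free bosons with Boltzmann factors $a_j^2$.

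Let ${\cal N}_j$ be the canonical mean occupations of these bosons, and $\psi_j$ the real normalized eigenvectors. Differentiating $\ln Z_N$ with respect to $\ln b_k^2$ gives
\be\label{modes}
\langle N_k\rangle=\sum_j{{\cal N}_j\over a_j}\,2b_k\,\psi_j(k-1)\,\psi_j(k)
\ee
From ${\cal N}_j=\sum_{i=1}^Na_j^{2i}Z_{N-i}/Z_N$ and $Z_N\ge a_1^{2i}Z_{N-i}$ we also have
\be\label{occ}
{{\cal N}_j\over a_j}\le{a_j\over a_1^2-a_j^2}\le{1\over a_1-a_j}~~~~(j\ge2)
\ee

The largest eigenvalues are determined by the quadratic form
\be\label{form}
\langle\psi,(2-J)\psi\rangle=\sum_{k\ge1}b_k\big(\psi(k)-\psi(k-1)\big)^2+\sum_{k\ge0}(2-b_k-b_{k+1})\,\psi(k)^2
\ee
Set $W=M^{1/(d+1)}$ and $\psi(k)=W^{-1/2}f(k/W)$. For smooth $f$ of compact support in $(0,\infty)$, (\ref{weyl}) shows that $W^2$ times (\ref{form}) converges to the form of
\be\nonumber
H=-{d^2\over d\xi^2}+\xi^{2/d}~~~\text{on}~\xi>0~,~~~~f(0)=0
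\ee
Conversely, take unit vectors on which the rescaled form is bounded, and interpolate them linearly. The first sum bounds $\int f'^2$ on compact intervals. The $k=0$ term is at least $Wf(0)^2$ and forces $f(0)\to0$. The remaining potential is nondecreasing in $k$ and prevents weight from escaping to infinity. A subsequence therefore converges in $L^2$, and the form of its limit does not exceed the lower limit of the rescaled forms. By the min-max principle, $W^2(2-a_j)$ converges to the $j$-th eigenvalue $E_j$ of $H$. Since $E_1<E_2$, the rescaled positive vector $\psi_1$ converges to the normalized ground state $f_1$.

To control the other modes we need the uniform estimate
\be\label{gap}
a_1-a_j\ge c\,(j/M)^{2/(d+1)}~~~~(2\le j\le M)
\ee
Let $k_0=\lceil M(j/M)^{d/(d+1)}\rceil$. In (\ref{form}), drop the terms $k>k_0$ of the first sum and the terms $k\le k_0$ of the second. What remains splits into two blocks. One is at least a constant times the Neumann Laplacian on $k_0+1$ sites, whose $j$-th eigenvalue exceeds $c(j/k_0)^2$. The other is a potential exceeding $c(k_0/M)^{2/d}$. Hence $2-a_j\ge c(j/M)^{2/(d+1)}$. As $2-a_1=O(W^{-2})$, this gives (\ref{gap}) for $j$ above a fixed value, and $E_1<E_2$ gives it for the remaining $j$.

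Fix a small $\alpha>0$, and note that $|\psi_j(k-1)\psi_j(k)|$ sums to at most 1 over either $k$ or $j$. By (\ref{occ}) and (\ref{gap}), the modes $2\le j\le\alpha M$ contribute at most $CM\alpha^{(d-1)/(d+1)}$ to (\ref{modes}), summed in absolute value over all levels. The modes $j>\alpha M$ contribute at most $C\alpha^{-2/(d+1)}$ per level. As $\alpha$ is arbitrary and $d>1$, the modes $j\ge2$ contribute $o(V)$ on any set of $o(V)$ levels.

Apply this to the levels below an energy $\eta$ that tends to zero slowly enough. By (\ref{excess}) they hold $V(\rho-\rho_c)+o(V)$ particles, and they asymptotically carry all the weight of $\psi_1$. So ${\cal N}_1/V\to\rho-\rho_c$. Applying it next to the levels $k\le\xi W$, we arrive at
\be\label{hump}
\lim_{V\to\infty}{1\over V}\sum_{k\le\xi W}\langle N_k\rangle=(\rho-\rho_c)\int_0^\xi f_1(\xi')^2\,d\xi'
\ee
The condensate is spread over a number $W\asymp V^{1/(d+1)}$ of levels, and no single level, not even the ground state, is macroscopically occupied. In $d=2$,
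\be\nonumber
W=(V/\lambda^2)^{1/3}~,~~~~f_1(\xi)\propto{\rm Ai}(\xi-2.338\ldots)
\ee
so the limiting profile vanishes at the bottom of the spectrum and peaks at $k\simeq1.32\,W$. This accounts, for $g=-1$, for the hump reported in \cite{OP3}. The same scaling is familiar from area-weighted lattice paths and random walks pressed against a wall \cite{Pre,ISV}.

\section{Conclusions}

The dimension in which inclusion particles condense depends on the geometry of the links between levels. Bosons and $g$-inclusion particles represent the two slowest kinds of growth that a periodic graph can have. Every other periodic graph gives condensation in 1 dimension, and those growing faster than any power give it for all $d>0$.

For fractional $d$ and $D\ge2$ the threshold $2/(D+1)$ is only a sufficient condition. On the triangular lattice, for instance, the known behavior $n\sim\delta^{-1/6}$ \cite{Dhar}, inserted in (\ref{zeta}), gives $d>1/3$. Noninteger $g$, which has no graph description, is not covered by our derivation. We expect (\ref{hump}) to extend to all integer $g<0$ after a rescaling of $W$, but have proved it only for $g=-1$.

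Finally, our results concern the occupation of one-body levels, and we make no claim about long-range order in position space. As for $g$-inclusion itself, a realization by ordinary particles with realistic interactions remains to be found.

\end{document}
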